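\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amssymb, mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\numberwithin{equation}{section}

\newcommand\ddd{\,\mathrm{d}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\afr{\mathfrak{a}}
\newcommand\bfr{\mathfrak{b}}
\newcommand\cfr{\mathfrak{c}}
\newcommand\dfr{\mathfrak{d}}
\newcommand\pfr{\mathfrak{p}}
\newcommand\N{\mathfrak{N}}
\newcommand\OK{\mathcal{O}_K}
\newcommand\Sc{\mathcal{S}}
\newcommand\Uc{\mathcal{U}}
\newcommand\tb{\boldsymbol{t}}
\newcommand\ub{\boldsymbol{u}}
\newcommand\sump[1]{\sum_{\substack{\afr\text{ principal}\\ \N\afr\le #1}}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

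\title[Integral points via an affine quadric]
{Integral points over number fields:\\
a quartic del Pezzo surface via an affine quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short, elementary proof of the asymptotic formula of Bernert,
  Derenthal, Ortmann, and Wilsch for integral points on a quartic del Pezzo
  surface of singularity type $A_3+A_1$ over any number field, and we remove a
  factor $\log\log B$ from its error term. The complement of the boundary is
  the affine quadric $yz=x(1-x)$, on which we count directly. The only
  arithmetic inputs are Dirichlet's unit theorem and the classical count of
  ideals in an ideal class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The analogue of the Manin--Peyre conjecture for integral points, formulated by
Wilsch \cite{Wil24} and Santens \cite{San23} following Chambert-Loir and
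Tschinkel \cite{CLT10}, depends on how the components of the boundary meet at
each archimedean place. Examples with a reducible boundary over fields with
infinitely many units are therefore good tests of it.

One such example lies on the split quartic del Pezzo surface of singularity
type $A_3+A_1$. Its rational points were counted over $\QQ$ in \cite{Der09} and
over number fields in \cite{FP16}, and its integral points over $\QQ$ in
\cite{DW24}. For the boundary given by the line joining the singularities, an
asymptotic formula over all number fields was found by Ortmann
\cite[Theorem~2.7, case~3]{Ort25}. Bernert, Derenthal, Ortmann, and Wilsch
\cite{BDOW26} shortened the proof and matched the result with the conjecture.

Their proof, the simplest earlier one that we know of, lifts the points to
twisted universal torsors with nine coordinates, constructs a fundamental
domain for a torus action, truncates several variables, and applies the
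o-minimal lattice point theorem of Barroero and Widmer \cite{BW14}. The proof
given here needs none of these steps.

\subsection{The counting result}

Let $K$ be a number field of unit rank $q$; further notation is collected in
Section~\ref{sec:notation}. The equations
\begin{equation}\label{eq:surface}
  x_0x_3-x_2x_4 = x_0x_1+x_1x_3+x_2^2 = 0
\end{equation}
define a surface $S\subset\PP^4_K$ and a model $\Sc\subset\PP^4_{\OK}$. Put
$\Uc=\Sc\setminus\overline L$, where $\overline L$ is the closure of the line
$L=\{x_0=x_2=x_3=0\}$. The three lines on $S$ make up the hyperplane section
$x_2=0$, and we denote its complement in $S$ by $V$. Using the log
anticanonical height
\begin{equation*}
  H(x_0:\dots:x_4)=\prod_{v}\max\{|x_0|_v,|x_2|_v,|x_3|_v\},
\end{equation*}
where $v$ runs through all places of $K$, set
\begin{equation*}
  N_{\Uc,V,H}(B)=|\{P\in\Uc(\OK)\cap V(K): H(P)\le B\}|.
\end{equation*}

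\begin{theorem}\label{thm:main}
  For $B\ge 3$,
  \begin{equation*}
    N_{\Uc,V,H}(B)=cB(\log B)^{2+2q}+O(B(\log B)^{1+2q}),
  \end{equation*}
  where
  \begin{equation}\label{eq:c}
    c=\frac{1}{q!\,(q+2)!}\cdot\frac{\rho_K}{|\Delta_K|}\cdot
    4^{r_1}(4\pi^2)^{r_2}\prod_{\pfr}\left(1-\frac{1}{\N\pfr^2}\right).
  \end{equation}
\end{theorem}

This contains \cite[Theorem~1.1]{BDOW26}, which has the same main term and the
error term $O(B(\log B)^{1+2q}\log\log B)$.

\subsection{The expected formula}

The conjectured leading constant is a sum over the $4^{q+1}$ maximal faces of a
Clemens complex. A separate geometric computation \cite[\S\,3]{BDOW26} shows
that this sum equals \eqref{eq:c}. It interprets the asymptotic formula but
plays no part in proving it, and we neither use nor repeat it. In our argument,
the factor $1/q!$ is the volume of a simplex, and $1/(q+2)!$ comes from
repeatedly integrating a divisor sum.

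\subsection{Overview of the proof}

In Section~\ref{sec:quadric}, we identify the points to be counted with the
pairs $(x,y)\in\OK^2$ such that $y\ne0$ divides $x(1-x)$. No group action has
to be divided out. Over $\QQ$, this is a variant of Ingham's additive divisor
problem \cite{Ing27}, and we follow the classical approach to that problem: fix
the divisor $y$ and count $x$ in residue classes.
Section~\ref{sec:preliminary} prepares for this with two standard applications
of partial summation.

Section~\ref{sec:main} deals with the units, using two observations. First, we
tile by the multiple $yF$ of a fixed fundamental parallelotope $F$ of $\OK$.
These cells may be very skew, but at every place their width is at most a
constant times the local height. After rescaling, the count of $x$ therefore
lies between two volumes that depend on a single real parameter. This holds for
all $y$, so nothing needs to be truncated. Second, the resulting main term is
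the volume of a simplex. Exchanging this volume with the sum over $y$ leaves
sums over boxes, whose main terms do not depend on the shape of the box.

Several ingredients have precedents. Our parameterization is implicit in the
torsor equation of \cite{BDOW26}, where the count also starts with a congruence
class; our ideal $y\OK$ is their $\afr_1\afr_2$. Comparing a union of cells
with a smaller and a larger region goes back to Gauss.
Proposition~\ref{prop:x} is a uniform variant of the count of algebraic
integers of bounded height, for which Widmer \cite{Wid16} obtained much finer
expansions by deeper methods. The count of generators in
Proposition~\ref{prop:y} is standard; compare \cite[Lemma~3.1]{BD25}. None of
these results is assumed below.

\subsection{Notation and conventions}\label{sec:notation}

The field $K$ has degree $d$, ring of integers $\OK$, discriminant $\Delta_K$,
class number $h_K$, regulator $R_K$, and $w_K$ roots of unity. It has $r_1$
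real and $r_2$ complex places, and $q=r_1+r_2-1$. Put
\begin{equation}\label{eq:rho}
  \kappa=\frac{2^{r_1}(2\pi)^{r_2}}{|\Delta_K|^{1/2}},\qquad
  \rho_K=\frac{\kappa h_KR_K}{w_K}.
\end{equation}
Ideals are nonzero and integral, $\pfr$ is a prime ideal, $\N$ is the norm, and
$\N y=\N(y\OK)$. We write $\zeta_K$ for the Dedekind zeta function and $\mu$
for the M\"obius function on ideals.

For $v\mid\infty$, let $d_v=[K_v:\RR]$, let $x^{(v)}$ be the image of $x\in K$
in $K_v$, and let $|x|_v=|x^{(v)}|^{d_v}$, where $|\cdot|$ is the ordinary
absolute value on $\RR$ or $\CC$. At finite places,
$|x|_\pfr=\N\pfr^{-\operatorname{ord}_\pfr x}$. We view $\OK$ as a lattice in
$K_\infty=\prod_{v\mid\infty}K_v$, of covolume $2^{-r_2}|\Delta_K|^{1/2}$ for
the Lebesgue measure.

Coordinates on $\RR^{q+1}$ are indexed by the archimedean places. We measure
subsets of the hyperplane $\Pi_\lambda=\{\tb\in\RR^{q+1}:\sum_v t_v=\lambda\}$
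by omitting one coordinate; for $q=0$, a point has volume $1$ and $R_K=1$. Thus
\begin{equation}\label{eq:simplex}
  \vol\{\tb\in\Pi_\lambda: t_v\ge b_v\text{ for all }v\}
  =\frac{1}{q!}\Bigl(\lambda-\sum_v b_v\Bigr)^q
\end{equation}
if $\lambda\ge\sum_v b_v$, and this simplex is empty otherwise.

We use two classical theorems \cite[V, \S\,1, and VI, \S\,3]{Lan94}.
\begin{itemize}
  \item \emph{The unit theorem.} The homomorphism
  $\varepsilon\mapsto(\log|\varepsilon|_v)_{v\mid\infty}$ on $\OK^\times$ has a
  kernel of order $w_K$, and its image is a lattice $\Lambda$ of covolume $R_K$
  in $\Pi_0$.
  \item \emph{The ideal theorem.} For $T\ge1$, every ideal class contains
  $\rho_KT/h_K+O(T^{1-1/d})$ ideals of norm at most $T$.
\end{itemize}

Fix $\delta=1/(2d)$. For $T\ge1$ and integers $k\ge0$, our main and error terms
are written using
\begin{equation*}
  \ell_k(T)=\frac{(\log T)^k}{k!},\qquad
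  E_k(T)=\begin{cases}
    T^{-\delta}&\text{if }k=0,\\
    (\log eT)^{k-1}&\text{if }k\ge1,
  \end{cases}
\end{equation*}
where $\ell_0=1$. Throughout, $B\ge3$. Implied constants depend only on $K$
unless we say otherwise.

\section{Passage to an affine quadric}\label{sec:quadric}

The starting point is that the boundary is the support of a hyperplane section,
in every characteristic.

\begin{prop}\label{prop:parameterization}
  The map $(x,y)\mapsto(x:-y^2:y:1-x:x(1-x)/y)$ is a bijection
  \begin{equation*}
    \{(x,y)\in\OK^2: y\ne0,\ y\mid x(1-x)\}\longrightarrow\Uc(\OK)\cap V(K).
  \end{equation*}
  The image of $(x,y)$ has height
  \begin{equation}\label{eq:height}
    H(x,y)=\prod_{v\mid\infty}\max\{|x|_v,|1-x|_v,|y|_v\}.
  \end{equation}
\end{prop}

\begin{proof}
  Consider a solution of \eqref{eq:surface} over any field. If $x_0+x_3=0$,
  then the second equation gives $x_2=0$, and the first then gives $x_0=x_3=0$.
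  Conversely, $x_0+x_3$ vanishes on $\overline L=\{x_0=x_2=x_3=0\}$. Hence
  $\Uc$ is the affine open subscheme of $\Sc$ on which $x_0+x_3$ does not
  vanish, and $\Uc(\OK)$ is the set of solutions of \eqref{eq:surface} in
  $\OK^5$ with $x_0+x_3=1$.

  With $(x,y,z)=(x_0,x_2,x_4)$, these equations say that $x_3=1-x$, $x_1=-y^2$,
  and $yz=x(1-x)$. The point lies in $V$ exactly if $y\ne0$. Since $x$ and
  $1-x$ are coprime, each finite place contributes $1$ to the height.
\end{proof}

Let $\theta(\afr)=\prod_{\pfr\mid\afr}2$ and $\theta(y)=\theta(y\OK)$. Modulo a
power of a prime ideal, the only roots of $x(1-x)$ are $0$ and $1$. By the
Chinese remainder theorem,
\begin{equation}\label{eq:roots}
  |\{x\in\OK/y\OK: x(1-x)=0\}|=\theta(y)\qquad(y\ne0).
\end{equation}

\section{Counting I: Preliminary estimates}\label{sec:preliminary}

\subsection{Measures below a hyperbola}

The following lemma will be applied both to ideals and to volumes. We first
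record that
\begin{equation}\label{eq:integrate}
  \int_s^T\ell_j(u/s)\frac{\ddd u}{u}=\ell_{j+1}(T/s)
  \qquad(1\le s\le T,\ j\ge0).
\end{equation}

\begin{lemma}\label{lem:hyperbola}
  Let $\nu_0,\dots,\nu_k$ be Borel measures on $[1,\infty)$ such that
  $\nu_i([1,T])=a_iT+O(T^{1-\delta})$ for $T\ge1$. Then for $T\ge1$, the
  product measure of $\{(s_0,\dots,s_k):s_0\cdots s_k\le T\}$ is
  \begin{equation*}
    a_0\cdots a_k\,T\ell_k(T)+O(TE_k(T)).
  \end{equation*}
  Here the implied constants may depend on $\nu_0,\dots,\nu_k$.
\end{lemma}

\begin{proof}
  The case $k=0$ is the hypothesis, so let $k\ge1$. Partial summation gives
  \begin{equation}\label{eq:partial}
    \int_{[1,T]}\frac{\ddd\nu_k(s)}{s}=a_k\log T+O(1),\qquad
    \int_{[1,T]}(T/s)^{1-\delta}\ddd\nu_k(s)\ll T.
  \end{equation}
  Integrating the first formula $k-1$ times against $\ddd T/T$ and using
  \eqref{eq:integrate}, we get
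  \begin{equation}\label{eq:iterated}
    \int_{[1,T]}\ell_{k-1}(T/s)\frac{\ddd\nu_k(s)}{s}=a_k\ell_k(T)+O(E_k(T)).
  \end{equation}
  By induction and Fubini's theorem, the measure in question is
  \begin{equation*}
    \int_{[1,T]}\frac Ts
    \bigl(a_0\cdots a_{k-1}\ell_{k-1}(T/s)+O(E_{k-1}(T/s))\bigr)\ddd\nu_k(s).
  \end{equation*}
  The main term is evaluated by \eqref{eq:iterated}. The error term contributes
  $O(TE_k(T))$, by the second estimate in \eqref{eq:partial} if $k=1$, and by
  the first together with $E_{k-1}(T/s)\le E_{k-1}(T)$ if $k\ge2$.
\end{proof}

\subsection{A divisor sum}

Next, we average $\theta$ over principal ideals.

\begin{lemma}\label{lem:divisor}
  Let $\beta=\rho_K^2/(h_K\zeta_K(2))$. For $T\ge1$ and $0\le k\le q$,
  \begin{align}
    \sump{T}\theta(\afr)&=\beta T\log T+O(T),\label{eq:divisor}\\
    \sump{T}\frac{\theta(\afr)}{\N\afr}\,\ell_k(T/\N\afr)
    &=\beta\ell_{k+2}(T)+O((\log eT)^{k+1}).\label{eq:divisor_log}
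  \end{align}
\end{lemma}

\begin{proof}
  Each ideal class defines a measure on $[1,\infty)$, with a unit mass at the
  norm of each of its ideals. By the ideal theorem, Lemma~\ref{lem:hyperbola}
  applies to any two of these measures. There are $h_K$ pairs of classes with a
  given product. So the number of pairs $(\bfr,\cfr)$ with $\N(\bfr\cfr)\le T$
  and $\bfr\cfr$ in a given class is $(\rho_K^2/h_K)T\log T+O(T)$.

  As $\theta(\afr)$ counts the ordered factorizations of $\afr$ into two
  coprime ideals, we have $\theta(\afr)=\sum_{\dfr^2\bfr\cfr=\afr}\mu(\dfr)$.
  The left-hand side of \eqref{eq:divisor} is therefore
  \begin{equation*}
    \sum_{\N\dfr^2\le T}\mu(\dfr)\frac{T}{\N\dfr^2}
    \left(\frac{\rho_K^2}{h_K}\log T+O(1+\log\N\dfr)\right).
  \end{equation*}
  This gives \eqref{eq:divisor}, because $\sum_\dfr(1+\log\N\dfr)/\N\dfr^2$
  converges and
  $\sum_{\N\dfr^2\le T}\mu(\dfr)/\N\dfr^2=\zeta_K(2)^{-1}+O(T^{-1/2})$.
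  Partial summation yields \eqref{eq:divisor_log} for $k=0$. Integrating
  against $\ddd T/T$ takes us from $k$ to $k+1$, by \eqref{eq:integrate}.
\end{proof}

\section{Counting II: The two summations}\label{sec:main}

From now on, $y$ denotes a nonzero element of $\OK$, and $H(x,y)$ is defined by
\eqref{eq:height} for all $x\in\OK$.

\subsection{Summation over $x$}

Put
\begin{equation*}
  m_v(y)=\max\{1/2,|y^{(v)}|\},\qquad M(y)=\prod_{v\mid\infty}m_v(y)^{d_v}.
\end{equation*}

\begin{prop}\label{prop:x}
  For $a\in\OK$, let $n$ be the number of $x\in a+y\OK$ with $H(x,y)\le B$.
  If $M(y)>B$, then $n=0$. Otherwise, uniformly in $a$ and $y$,
  \begin{equation*}
    n=\frac{\kappa B}{\N y}\Bigl(\ell_q(B/M(y))+O\bigl(E_q(B/M(y))\bigr)\Bigr).
  \end{equation*}
\end{prop}

\begin{proof}
  Write $m_v=m_v(y)$ and $H_v=\max\{|x^{(v)}|,|1-x^{(v)}|,|y^{(v)}|\}$, so that
  $H(x,y)=\prod_{v\mid\infty}H_v^{d_v}$. The triangle inequality gives
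  \begin{equation}\label{eq:local}
    \max\{m_v,|x^{(v)}|\}\le H_v\le|x^{(v)}|+2m_v.
  \end{equation}
  In particular, $H(x,y)\ge M(y)$, which proves the first claim. Now suppose
  that $T=B/M(y)\ge1$.

  Fix a half-open fundamental parallelotope $F$ of $\OK$ in $K_\infty$ and a
  constant $C>2$, both depending only on $K$, such that $|\eta_v|\le C-2$ for
  all $\eta\in F$ and $v\mid\infty$. The cells $x+yF$ with $x\in a+y\OK$
  partition $K_\infty$, and each has volume $\N y\cdot\vol F$. Rescale
  $K_\infty$ by the map $\xi\mapsto z=(\xi_v/m_v)_v$, which divides volumes by
  $M(y)$. If $\xi\in x+yF$, then $|\xi_v-x^{(v)}|\le(C-2)m_v$, so
  \eqref{eq:local} implies
  \begin{equation*}
    f_-(z_v)\le H_v/m_v\le f_+(z_v),\qquad\text{where }
    f_\pm(z_v)=\max\{1,|z_v|\pm C\}.
  \end{equation*}
  The height condition reads $\prod_{v\mid\infty}(H_v/m_v)^{d_v}\le T$. Hence
  the union of the $n$ rescaled cells satisfying it contains $Z_+(T)$ and is
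  contained in $Z_-(T)$, where
  \begin{equation*}
    Z_\pm(T)=\Bigl\{z\in K_\infty:\prod_{v\mid\infty}f_\pm(z_v)^{d_v}\le T\Bigr\}.
  \end{equation*}
  Taking volumes, we obtain
  \begin{equation}\label{eq:sandwich}
    \vol Z_+(T)\le n\,\frac{\N y\cdot\vol F}{M(y)}\le\vol Z_-(T).
  \end{equation}

  For $s\ge1$, the condition $f_\pm(z_v)^{d_v}\le s$ means that
  $|z_v|\le s^{1/d_v}\mp C$. This subset of $K_v$ has volume $2s+O(1)$ for real
  $v$ and $\pi s+O(s^{1/2})$ for complex $v$. We may thus apply
  Lemma~\ref{lem:hyperbola} to the images of the Lebesgue measures on the $K_v$
  under $f_\pm^{d_v}$. These measures depend only on $K$, and for both signs we
  get
  \begin{equation*}
    \vol Z_\pm(T)=2^{r_1}\pi^{r_2}T\ell_q(T)+O(TE_q(T)).
  \end{equation*}
  Since $M(y)T=B$ and $2^{r_1}\pi^{r_2}/\vol F=\kappa$, the claim follows from
  \eqref{eq:sandwich}.
\end{proof}

\subsection{Summation over $y$}

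It will suffice to sum over boxes. For $\tb\in\RR^{q+1}$, let
\begin{equation*}
  Y(\tb)=\{y\in\OK\setminus\{0\}:\log|y|_v\le t_v\text{ for all }v\mid\infty\},
  \qquad
  \Sigma(\tb)=\sum_{y\in Y(\tb)}\frac{\theta(y)}{\N y}.
\end{equation*}

\begin{prop}\label{prop:y}
  Uniformly for $\tb\in\Pi_{\log B}$,
  \begin{equation*}
    \Sigma(\tb)=\frac{\kappa\rho_K}{\zeta_K(2)}\,\ell_{q+2}(B)+O((\log B)^{q+1}).
  \end{equation*}
\end{prop}

\begin{proof}
  Every $y\in Y(\tb)$ has $\N y\le B$. We claim that a principal ideal $\afr$
  with $\N\afr\le B$ has
  \begin{equation}\label{eq:generators}
    \frac{w_K}{R_K}\,\ell_q(B/\N\afr)+O((\log B)^{q-1})
  \end{equation}
  generators in $Y(\tb)$. For $q=0$, all $w_K$ generators lie in $Y(\tb)$, and
  there is no error.

  For $q\ge1$, put $\lambda=\log(B/\N\afr)\in[0,\log B]$. As $y$ runs through
  the generators of $\afr$, the vector $\ub=(t_v-\log|y|_v)_v$ runs $w_K$ times
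  through a translate of $\Lambda$ in $\Pi_\lambda$, and $y\in Y(\tb)$ means
  that all $u_v\ge0$. Fix a half-open fundamental parallelotope $G$ of
  $\Lambda$, and let $C'$ bound the absolute values of the coordinates on $G$.
  The cells $\ub+G$ have volume $R_K$ and partition $\Pi_\lambda$. The union of
  those with all $u_v\ge0$ contains the simplex in \eqref{eq:simplex} with all
  $b_v=C'$, and is contained in the one with all $b_v=-C'$. Both have volume
  $\lambda^q/q!+O((1+\lambda)^{q-1})$, which proves the claim.

  Now multiply \eqref{eq:generators} by $\theta(\afr)/\N\afr$ and sum over
  $\afr$, using \eqref{eq:divisor_log} with $k=q$ for the main term and with
  $k=0$ for the error term. By \eqref{eq:rho}, the leading constant is
  $w_K\beta/R_K=\kappa\rho_K/\zeta_K(2)$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Proposition~\ref{prop:parameterization}, \eqref{eq:roots}, and
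  Proposition~\ref{prop:x},
  \begin{equation}\label{eq:total}
    N_{\Uc,V,H}(B)=\kappa B\sum_{M(y)\le B}\frac{\theta(y)}{\N y}
    \Bigl(\ell_q(B/M(y))+O\bigl(E_q(B/M(y))\bigr)\Bigr).
  \end{equation}

  We begin with the error term. Suppose that $q\ge1$. Since $m_v(y)\ge1/2$ at
  every archimedean place, $M(y)\le B$ implies $|y|_v\le2^dB$ for all
  $v\mid\infty$. Proposition~\ref{prop:y}, with $(2^dB)^{q+1}$ in place of $B$,
  shows that the sum of $\theta(y)/\N y$ over this box is $O((\log B)^{q+2})$.
  As $E_q(B/M(y))\ll(\log B)^{q-1}$, the total error in \eqref{eq:total} is
  $O(B(\log B)^{1+2q})$. If $q=0$, then $M(y)=\N y$, and each principal ideal
  has $w_K$ generators. By \eqref{eq:divisor} and partial summation, the total
  error is then
  \begin{equation*}
    \ll B^{1-\delta}\sump{B}\frac{\theta(\afr)}{\N\afr^{1-\delta}}\ll B\log B,
  \end{equation*}
  which is the same bound.

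  For the main term, consider the simplex
  \begin{equation*}
    P_B=\{\tb\in\Pi_{\log B}:t_v\ge-d_v\log2\text{ for all }v\mid\infty\},
  \end{equation*}
  of volume $\ell_q(2^dB)$. For fixed $y$, the set of $\tb\in P_B$ with
  $y\in Y(\tb)$ is cut out of $\Pi_{\log B}$ by the inequalities
  $t_v\ge d_v\log m_v(y)$. By \eqref{eq:simplex}, it has volume
  $\ell_q(B/M(y))$ if $M(y)\le B$, and it is empty otherwise. Exchanging
  summation and integration and applying Proposition~\ref{prop:y}, we find
  \begin{align*}
    \sum_{M(y)\le B}\frac{\theta(y)}{\N y}\,\ell_q(B/M(y))
    &=\int_{P_B}\Sigma(\tb)\ddd\tb\\
    &=\ell_q(2^dB)
      \left(\frac{\kappa\rho_K}{\zeta_K(2)}\,\ell_{q+2}(B)+O((\log B)^{q+1})\right)\\
    &=\frac{\kappa\rho_K}{\zeta_K(2)}\cdot\frac{(\log B)^{2+2q}}{q!\,(q+2)!}
      +O((\log B)^{1+2q}).
  \end{align*}
  Inserting this into \eqref{eq:total} gives the asymptotic formula with
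  leading constant $\kappa^2\rho_K/(q!\,(q+2)!\,\zeta_K(2))$. This equals
  \eqref{eq:c}, because $\kappa^2=4^{r_1}(4\pi^2)^{r_2}/|\Delta_K|$ and
  $\zeta_K(2)^{-1}=\prod_\pfr(1-\N\pfr^{-2})$.
\end{proof}

\end{document}
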